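\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\OO{\mathcal{O}}
\def\cE{\mathcal{E}}
\def\cN{\mathcal{N}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}
\def\cX{\mathcal{X}}
\def\eps{\varepsilon}
\def\bn{\mathbf{n}}
\renewcommand{\d}{{\mathrm d}}
\renewcommand{\div}{\operatorname{div}}

\begin{document}
\title[Separation for the stochastic Cahn--Hilliard equation]
{Instantaneous random separation for the\\ stochastic Cahn--Hilliard equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Cahn--Hilliard equation with logarithmic potential, driven by a conservative multiplicative noise in It\^o or Stratonovich form. In dimensions one and two we prove that every finite-energy solution is almost surely strictly separated from the pure phases at all positive times. The noise may be arbitrarily large. Apart from smoothness and a no-flux condition, we only require that it vanish at the pure phases, and we show that without this requirement some finite-energy data have no solution. The main step, which also holds in dimension three, is a bound on the chemical potential in $H^1$ at all positive times simultaneously. We also obtain tail estimates for the separation layer that are uniform in time, and we prove that the layer converges to the deterministic one, with exponentially small error probability, as the noise vanishes.
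\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper asks whether a randomly forced Cahn--Hilliard mixture stays away from its pure phases. We first recall the deterministic answer and explain why its proof does not survive the addition of noise.

\textit{Deterministic setting.}
The Cahn--Hilliard equation
\[
\partial_tu=\Delta\mu,\qquad \mu=-\Delta u+F'(u)\qquad\text{in }(0,\infty)\times\OO
\]
describes the relative concentration $u\in[-1,1]$ of a binary mixture with conserved mass. Thermodynamics prescribes the logarithmic potential
\begin{equation}\label{log}
F(r)=\Psi(r)-\frac{\theta_0}2r^2,\qquad
\Psi(r)=\frac\theta2\big[(1+r)\ln(1+r)+(1-r)\ln(1-r)\big].
\end{equation}
Weak solutions satisfy $|u|<1$ almost everywhere. The \emph{instantaneous strict separation property} is the stronger statement
\begin{equation}\label{sep}
\sup_{[\tau,T]\times\overline\OO}|u|<1\qquad\text{for all }0<\tau<T.
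\end{equation}
It says that the solution never meets the singularity of $F$, and it is the usual starting point for higher regularity. No maximum principle is available to prove it. In dimension two it was established by Miranville and Zelik \cite{MZ}; see \cite{GGG,GP} for later proofs and extensions. These proofs rest on the bound
\begin{equation}\label{mubound}
\sup_{t\in[\tau,T]}\|\mu(t)\|_{H^1(\OO)}<\infty,
\end{equation}
which comes from differentiating the equation in time and is an instance of Br\'ezis' regularizing effect \cite{Bre}. In dimension three \eqref{mubound} still holds, but it does not suffice for \eqref{sep}. We refer to \cite{LP} for more singular potentials and to \cite{Poi} for the nonlocal equation.

\textit{Stochastic setting.}
Cook \cite{Cook} proposed to model thermal fluctuations by a random mass flux. With the potential \eqref{log} and additive white noise, the equation is solved with the help of reflection measures at $\pm1$ \cite{DG}. These can be avoided by a noise that switches off at the pure phases, as in \cite{Ber} for the Allen--Cahn equation and in \cite{Sca} for the Cahn--Hilliard equation with degenerate mobility. For constant mobility and conservative noise, well-posedness on the torus was proved by Di Primio, Grasselli and Scarpa \cite{DGS}. Transport noise was recently treated by Di Primio, Papini and Scarpa (see the account in \cite[Sec.~1]{BCGKW}), and the obstacle potential by Ba\v nas and Metzger \cite{BM}. The solutions of \cite{DGS} have $\mu\in L^2(0,T;H^1)$ and $|u|<1$ almost everywhere. This is also the level of regularity reached by the theory of stochastic gradient flows in \cite{Gess}.

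The random separation property was introduced by Bertacco, Orrieri and Scarpa \cite{BOS}. They proved it, with tail and small-noise estimates, for $p$-Laplace Allen--Cahn equations with $p>d$, separated initial data, and noise vanishing to high order at $\pm1$. Orrieri and Scarpa \cite{OS} extended the qualitative result to $p=2$ and $d\le3$. In \cite[Sec.~2.3]{OS} they raise the same question for the Cahn--Hilliard equation. To our knowledge it has remained open, as has the stochastic version of \eqref{mubound}.

Both natural approaches meet an obstacle. The papers \cite{BOS,OS} use the functional $\int(1-u^2)^{-\varsigma}$, which the bi-Laplacian does not dissipate. The deterministic argument suggests It\^o's formula for $\|\nabla\mu\|_{L^2}^2$. In general this produces the term $\|u\|_{H^3}^2$, for which the available bound is exponential in $\|\nabla\mu\|_{L^2}^2$ even when $d=2$.

\textit{Our contribution.}
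We answer the question for the problem
\begin{equation}\label{eq}
\begin{aligned}
&\d u=\Delta\mu\,\d t+\sum_{k}\div\big[g_k(x,u)\big]\,\d W_k,\qquad \mu=-\Delta u+F'(u)&&\text{in }\OO,\\
&\partial_\bn u=\partial_\bn\mu=0\quad\text{on }\partial\OO,\qquad u(0)=u_0,
\end{aligned}
\end{equation}
read in the It\^o or in the Stratonovich sense. The fluxes $g_k$ are smooth and tangential, and the noise $\div[g_k(x,u)]$ is required to vanish when $u\equiv\pm1$. This condition is necessary for \eqref{eq} to be solvable for all finite-energy data. No smallness and no higher-order vanishing are assumed, and $u_0$ may contain regions of pure phase.

We prove that \eqref{mubound} holds almost surely for $d\le3$, and that \eqref{sep} holds almost surely for $d\le2$. These are the same dimensions as in the deterministic results above. We also estimate the law of the separation layer uniformly in time, and prove its convergence as the noise vanishes. In dimension three we obtain separation only for small noise, with high probability, on time intervals where the deterministic solution is separated.

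The proof never differentiates $\mu$ in time. Let $\cE$ be the convex part of the free energy and $\cE_\lambda$ its Moreau envelope in $H^{-1}$. We measure regularity at the time scale $\lambda$ by
\[
X_\lambda(u)=\frac{\cE(u)-\cE_\lambda(u)}\lambda .
\]
It is classical that $X_\lambda$ tends to half the squared slope of $\cE$ as $\lambda\downarrow0$, and that $\cE_\lambda$ solves a Hamilton--Jacobi equation in $\lambda$ \cite[Sec.~3.1]{AGS}. We apply It\^o's formula to $X_{\lambda(t)}(u(t))$ while $\lambda(t)$ \emph{decreases at unit speed}. The gradient flow then pays for the refinement of the scale. Moreover, the It\^o corrections of $\cE$ and $\cE_\lambda$ cancel up to a positive power of $\lambda$, despite the singularity of $F$. Hence halving $\lambda$ raises $\ln(1+X_\lambda)$ by at most a power of $\lambda$, outside an event of very small probability. These errors can be summed over all dyadic scales and times.

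\textit{Structure of the paper.}
The results are stated in Section~\ref{sec:main}. Section~\ref{sec:wp} constructs the solution and provides the elliptic estimates and It\^o formulas. The core of the argument is in Section~\ref{sec:sep}. Sections~\ref{sec:prob} and~\ref{sec:conv} treat the tail estimates and the small-noise limit, and Section~\ref{sec:ex} gives examples.

\section{Main results}\label{sec:main}

\textbf{Setting}. Let $(W_k)_{k\in\mathbb N}$ be independent Brownian motions on a filtered probability space satisfying the usual conditions. Let $d\le3$, and let $\OO$ be either a smooth bounded domain of $\R^d$ with outer normal $\bn$, or the flat torus. On the torus all boundary conditions are to be ignored. We set
\[
V:=H^1(\OO),\qquad V_0:=\Big\{v\in V:\int_\OO v=0\Big\},\qquad Z:=\{v\in H^2(\OO):\partial_\bn v=0\},
\]
and identify $V_0^*$ with $\{v\in V^*:\langle v,1\rangle=0\}$.

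\textbf{Notation}. We write $\|\cdot\|_p$ for the norm of $L^p(\OO)$ and $\|\cdot\|:=\|\cdot\|_2$. Integrals without a domain are over $\OO$. Let $\cN:V_0^*\to V_0$ be the inverse of $-\Delta$ with Neumann conditions. The scalar product on $V_0^*$ is $(v,w)_*:=\int\nabla\cN v\cdot\nabla\cN w$, so that
\begin{equation}\label{interp}
\|w\|^2\le\|w\|_*\|\nabla w\|,\qquad w\in V_0 .
\end{equation}

\textbf{Assumption A}. The potential is \eqref{log}, with $\theta>0$ and $\theta_0\ge0$. The initial datum $u_0\in V$ satisfies $|u_0|\le1$, and its mean $\bar u_0$ lies in $(-1,1)$. We put
\[
\beta:=\Psi'=\theta\operatorname{artanh},\qquad m(r):=1-r^2,\qquad\text{so that }\Psi''=\theta/m.
\]

\textbf{Assumption B}. The fluxes $g_k=g_k(x,r)$ belong to $C^4(\overline\OO\times[-1,1];\R^d)$ and satisfy $g_k\cdot\bn=0$ for $x\in\partial\OO$. For some $C_g>0$ and $\eps\in(0,1]$,
\[
\sum_kc_k^2\le\eps\,C_g,\qquad c_k:=\|g_k\|_{C^4}.
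\]
Since $C_g$ is arbitrary, this is not a smallness condition. The parameter $\eps$ only records how the estimates improve when the noise is weak.

\textbf{Assumption C}. For every $k$ we have $\div_xg_k(\cdot,1)=\div_xg_k(\cdot,-1)=0$ in $\OO$.

Unless stated otherwise, constants depend only on $\OO,\theta,\theta_0,\bar u_0$ and $C_g$. Define
\[
\sigma_k(v):=\div[g_k(\cdot,v)]=(\div_xg_k)(\cdot,v)+\partial_rg_k(\cdot,v)\cdot\nabla v,\qquad
j_S(v):=\frac12\sum_k\sigma_k(v)\,\partial_rg_k(\cdot,v).
\]
The It\^o--Stratonovich correction is $\div j_S(u)$. Let $\iota=0$ in the It\^o case and $\iota=1$ in the Stratonovich case. A \emph{solution} of \eqref{eq} is an adapted process $u$ such that, almost surely and for all $T>0$,
\[
u\in C^0([0,T];V^*)\cap L^2(0,T;Z),\qquad |u|<1\text{ a.e.},\qquad \mu:=-\Delta u+F'(u)\in L^2(0,T;V),
\]
and, for all $v\in V$ and $t\ge0$,
\begin{equation}\label{weak}
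\int(u(t)-u_0)v=-\int_0^t\!\!\int\big(\nabla\mu+\iota j_S(u)\big)\cdot\nabla v\,\d s-\sum_k\int_0^t\!\Big(\int g_k(\cdot,u)\cdot\nabla v\Big)\d W_k .
\end{equation}

The first part of the next theorem is a variant of the result of \cite{DGS}. The second part explains the role of Assumption \textbf{C}.

\begin{thm}[Well-posedness]\label{thm1}
Under \textbf{A--B--C}, problem \eqref{eq} has a unique solution, and its trajectories are continuous in $V$. If \textbf{B} holds and \textbf{C} fails, there is a smooth $u_0$ satisfying \textbf{A} for which \eqref{eq} has no solution.
\end{thm}

Our central estimate concerns the quantity
\[
\cR(t):=\|\mu(t)\|_V+\|F'(u(t))\|_6+\|u(t)\|_{W^{2,6}(\OO)}.
\]
We fix $\rho:=1/180$; we have not tried to optimize this exponent.

\begin{thm}[Refined regularity]\label{thm2}
Assume \textbf{A--B--C} and $d\le3$. Almost surely, $\sup_{t\in[\tau,T]}\cR(t)<\infty$ for all $0<\tau<T$. If $u_0\in Z$ and $-\Delta u_0+F'(u_0)\in V$, one may take $\tau=0$. Moreover, there is a constant $R_*$ such that, for all $t_0>0$,
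\begin{equation}\label{tailR}
\P\Big\{\sup_{t\in[t_0,t_0+1]}\cR(t)>R\Big\}\le\exp\Big(-\frac{R^\rho}\eps\Big)\qquad\forall\,R\ge R_*(t_0\wedge1)^{-2}.
\end{equation}
\end{thm}

In particular, $u$ is almost surely continuous on $(0,\infty)\times\overline\OO$.

\begin{thm}[Separation property]\label{thm3}
Assume \textbf{A--B--C} and $d\le2$. Then
\[
\P\Big\{\sup_{(t,x)\in[\tau,T]\times\overline\OO}|u(t,x)|<1\ \text{ for all }0<\tau<T\Big\}=1 .
\]
If $u_0\in Z\cap H^3(\OO)$ and $\|u_0\|_\infty<1$, one may take $\tau=0$.
\end{thm}

For $t_0>0$ we define the separation layer
\[
\Lambda(t_0):=1-\sup_{[t_0,t_0+1]\times\overline\OO}|u| .
\]
The following bound is uniform in $t_0\ge1$ and depends on $u_0$ only through its mean.

\begin{thm}[Probability of separation]\label{thm4}
Assume \textbf{A--B--C} and $d\le2$. There is a constant $L_*$ such that, for all $t_0>0$,
\[
\P\{\Lambda(t_0)\le\delta\}\le\exp\Big(-\frac{|\ln\delta|^{\rho/3}}\eps\Big)\qquad\text{whenever }0<\delta\le\exp\big(-L_*(t_0\wedge1)^{-4}\big).
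\]
\end{thm}

Finally, let $\hat u$ be the solution with the same initial datum and $g_k\equiv0$, and let $\hat\Lambda$ be its separation layer.

\begin{thm}[Convergence of the separation layer]\label{thm5}
Assume \textbf{A--B--C} and $d\le3$. For all $t_0,\eta>0$ there are $c_0,\eps_0>0$, depending also on $t_0$ and $\eta$, such that for $\eps\le\eps_0$
\[
\P\big\{|\Lambda(t_0)-\hat\Lambda(t_0)|\ge\eta\big\}\le\P\Big\{\sup_{[t_0,t_0+1]\times\overline\OO}|u-\hat u|\ge\eta\Big\}\le e^{-c_0/\eps}.
\]
\end{thm}

\section{Well-posedness}\label{sec:wp}

Assumptions \textbf{A--B--C} are in force from now on, except in Subsection~\ref{ssec:nec}.

\subsection{Gradient structure}
On the affine space $\cX:=\bar u_0+V_0^*$ define
\[
\cE(v):=\int\Big(\frac12|\nabla v|^2+\Psi(v)\Big)\quad\text{if }v\in V,\ |v|\le1,\qquad \cE(v):=+\infty\quad\text{otherwise}.
\]
This functional is nonnegative, convex and lower semicontinuous. By \cite[Sec.~4]{AW}, its subdifferential with respect to $(\cdot,\cdot)_*$ is the single-valued operator
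\begin{gather*}
Av=-\Delta\nu(v),\qquad \nu(v):=-\Delta v+\beta(v),\\
D(A)=\{v\in Z\cap\cX:\ |v|<1\text{ a.e.},\ \nu(v)\in V\}.
\end{gather*}
Thus $(Av,w)_*=\langle w,\nu(v)\rangle$, $\|Av\|_*=\|\nabla\nu(v)\|$, and
\begin{equation}\label{mono}
(Av-Av',v-v')_*\ge\|\nabla(v-v')\|^2 .
\end{equation}
For $\lambda>0$ and $y\in\cX$ let
\[
J_\lambda:=(I+\lambda A)^{-1},\qquad A_\lambda:=\frac{I-J_\lambda}\lambda=AJ_\lambda,\qquad
\cE_\lambda(y):=\min_{z\in\cX}\Big\{\cE(z)+\frac{\|y-z\|_*^2}{2\lambda}\Big\}.
\]
We use the following standard facts \cite{Bre}. The minimum is attained at $J_\lambda y$, and $\cE_\lambda\uparrow\cE$ as $\lambda\downarrow0$. For $v\in D(A)$ we have $\|A_\lambda v\|_*\le\|Av\|_*$ and $A_\lambda v\to Av$. For each $R$,
\begin{equation}\label{closed}
\{v\in D(A):\|Av\|_*\le R\}\ \text{ is closed in }\cX .
\end{equation}

With $j(v):=-\theta_0\nabla v+\iota j_S(v)$ and $f:=\div j$, identity \eqref{weak} becomes
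\begin{equation}\label{abs}
\d u+Au\,\d t=f(u)\,\d t+\sum_k\sigma_k(u)\,\d W_k\qquad\text{in }\cX .
\end{equation}
Set $\mathbb M(x,r):=\frac12\sum_k\int_0^r(\partial_rg_k\otimes\partial_rg_k)(x,s)\,\d s$. Then $j_S(v)=\div[\mathbb M(\cdot,v)]+\mathbf e(\cdot,v)$, where $\mathbb M$ and $\mathbf e$ have $C^1$ norms at most $C\eps$. Since $\mathbb M\bn=0$ on $\partial\OO$,
\begin{equation}\label{strat}
(\div j_S(v),w)_*=\int\big(\mathbb M(\cdot,v):D^2\cN w-\mathbf e(\cdot,v)\cdot\nabla\cN w\big),\qquad w\in V_0 .
\end{equation}
Consequently, for $v,v'\in D(A)$,
\begin{equation}\label{lip}
\begin{gathered}
\|\sigma_k(v)\|_*\le Cc_k,\qquad \|\sigma_k(v)-\sigma_k(v')\|_*\le Cc_k\|v-v'\|,\\
(f(v)-f(v'),v-v')_*\le C\|v-v'\|^2 .
\end{gathered}
\end{equation}

For real $N\ge\theta$ we define $\Psi_N\in C^2(\R)$ by $\Psi_N(0)=\Psi_N'(0)=0$, with $\Psi_N''=\min\{\Psi'',N\}$ on $(-1,1)$ and $\Psi_N''=N$ elsewhere. We put $\beta_N:=\Psi_N'$. The function $\Psi_N''$ is Lipschitz with constant $CN^2$.

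\subsection{Elliptic estimates}
For $v\in D(A)$ we write
\[
a(v):=1+\|Av\|_*,\qquad S(v):=m(v)+|\nabla v|,\qquad B(v):=1+|D^2v|+\frac{|\nabla v|^2}{m(v)},
\]
and we omit the argument when it is clear. Note that $S^2\le S^2/m\le2B$. The precise powers of $a$ below matter, because the dissipation can only absorb $a^2$.

\begin{lem}\label{lem:ell}
Let $v\in D(A)$ and $\nu=\nu(v)$. Then $\|\beta(v)\|_p\le\|\nu\|_p$ for all $p\in[2,\infty)$, and
\begin{gather}
\|\nabla v\|\le Ca^{1/3},\qquad\|B\|\le Ca^{2/3},\label{e1}\\
\|\nu\|_V+\|\beta(v)\|_6+\|v\|_{W^{2,6}}+\|v\|_{H^{7/3}}\le Ca,\label{e2}\\
\int\frac{S^2}{m^{4/3}}\le Ca^{10/9},\qquad\int\frac{S^3}{m^{5/3}}\le Ca^{11/9}.\label{e3}
\end{gather}
\end{lem}

\begin{proof}
\textsc{Step 1.} We begin with the classical estimates (cf.\ \cite{MZ}). Testing $-\Delta v+\beta(v)=\nu$ with $|\beta_N(v)|^{p-2}\beta_N(v)$ and letting $N\to\infty$ gives the $L^p$ bound. Testing with $v-\bar u_0$ and using $|\beta(r)|\le C\beta(r)(r-\bar u_0)+C$ gives $\|\beta(v)\|_1\le Ca$. This controls the mean of $\nu$. The first three terms of \eqref{e2} are then bounded by means of $V\subset L^6$ and elliptic regularity.

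Next, $-\int\beta(v)\Delta v=\lim_N\int\Psi_N''(v)|\nabla v|^2\ge0$. Hence $\|\Delta v\|^2\le\int\nabla\nu\cdot\nabla v\le a\|\nabla v\|$. Also $\|\nabla v\|^2\le C\|\Delta v\|$, because $|v|\le1$. Therefore $\|v\|_{H^2}\le Ca^{2/3}$ and $\|\nabla v\|\le Ca^{1/3}$.

\textsc{Step 2.} We use an integration by parts familiar from the study of square roots \cite{LV}. Let $w=sv$ with $0<s<1$. Since $(r/m(r))'\ge m(r)^{-2}$ and $\partial_\bn w=0$,
\[
\int\frac{|\nabla w|^4}{m(w)^2}\le-\int\frac w{m(w)}\div\big(|\nabla w|^2\nabla w\big)\le C\|D^2w\|\,\Big\|\frac{|\nabla w|^2}{m(w)}\Big\| .
\]
Dividing by the last factor and letting $s\uparrow1$ completes the proof of \eqref{e1}.

\textsc{Step 3.} We claim that
\begin{equation}\label{kato}
\|\nabla\beta(v)\|_1=\int\Psi''(v)|\nabla v|\le Ca .
\end{equation}
The argument is the one used for obstacle problems in \cite{BK}. Let $w=w_N\in Z\cap H^3(\OO)$ solve $-\Delta w+w+\beta_N(w)=\nu+v$. Then $\|w\|_{H^2}\le Ca$, and by monotonicity $\|w-v\|_V\le\|\beta(v)-\beta_N(v)\|\to0$.

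Take the gradient of the equation and test it with $\nabla w\,(|\nabla w|^2+s)^{-1/2}$, $s>0$. The Laplacian gives a nonnegative interior term and a boundary term. Differentiating $\nabla w\cdot\bn=0$ tangentially shows that $|(D^2w\,\bn)\cdot\nabla w|\le C|\nabla w|^2$ on $\partial\OO$. Letting $s\downarrow0$, we find
\[
\int\Psi_N''(w)|\nabla w|\le\|\nabla(\nu+v)\|_1+C\int_{\partial\OO}|\nabla w|\le Ca .
\]
Fatou's lemma gives the inequality in \eqref{kato}. It follows that $\beta_N(v)\to\beta(v)$ in $W^{1,1}$, which gives the equality.

\textsc{Step 4.} We now know that $\Delta v=\beta(v)-\nu$ is bounded by $Ca$ in $W^{1,1}\cap L^6$. This space embeds in $H^{1/3}$: apply $\|\cdot\|_2\le\|\cdot\|_1^{2/5}\|\cdot\|_6^{3/5}$ to the finite differences of an extension, and note that $2/5>1/3$. Elliptic regularity completes \eqref{e2}.

Finally, $\int S/m\le Ca$ by \eqref{kato}, and $\int S^4/m^2\le Ca^{4/3}$ by \eqref{e1}. H\"older's inequality gives \eqref{e3}, since
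\[
\frac{S^2}{m^{4/3}}=\Big(\frac Sm\Big)^{2/3}\Big(\frac{S^4}{m^2}\Big)^{1/3},\qquad
\frac{S^3}{m^{5/3}}=\Big(\frac Sm\Big)^{1/3}\Big(\frac{S^4}{m^2}\Big)^{2/3}.\qedhere
\]
\end{proof}

Assumption \textbf{C} gives $|\div_xg_k(x,r)|\le Cc_k\,m(r)$. Hence, for $v\in D(A)$,
\begin{equation}\label{ptw}
|\sigma_k(v)|\le Cc_kS,\quad|\nabla\sigma_k(v)|\le Cc_kB,\quad|j(v)|\le CS,\quad|\div j(v)|\le CB .
\end{equation}
Moreover $\sigma_k(v)\in V_0$, and $j(v)\cdot\bn=0$ on $\partial\OO$. For $|v|\le1$, Moser's composition estimate \cite[Ch.~13, \S10]{Tay} reads $\|g_k(\cdot,v)\|_{H^{7/3}}\le Cc_k(1+\|v\|_{H^{7/3}})$. We also have $\Psi''-\Psi_N''\le N^{-1/3}(\Psi'')^{4/3}$. So Lemma~\ref{lem:ell} yields
\begin{equation}\label{gain}
\|\sigma_k(v)\|_{H^{4/3}}\le Cc_ka,\qquad\int(\Psi''-\Psi_N'')(v)\,\sigma_k(v)^2\le Cc_k^2N^{-1/3}a^2 .
\end{equation}
The formal It\^o correction of $\cE$ is $\cT/2$, where
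\[
\cT(v):=\sum_k\int\big(|\nabla\sigma_k(v)|^2+\Psi''(v)\sigma_k(v)^2\big).
\]
By \eqref{ptw} and \eqref{e1},
\begin{equation}\label{sub}
\cT(v)\le Ca^{4/3},\qquad\|f(v)\|_*\le Ca^{1/3},\qquad\cE(v)\le Ca^{2/3}.
\end{equation}

\subsection{It\^o formula for the Moreau envelope}
We do not know that $\cE_\lambda$ is of class $C^2$, but two-sided bounds on its It\^o correction will suffice. For $\xi\in V_0^*$ put
\[
Q_{\lambda,N}(z;\xi):=\min_{\zeta\in V_0}\Big\{\|\nabla\zeta\|^2+\int\Psi_N''(z)\zeta^2+\frac1\lambda\|\xi-\zeta\|_*^2\Big\}.
\]

\begin{lem}\label{lem:ito}
Let $\d y=b\,\d t+\sum_k\xi_k\,\d W_k$ be an It\^o process in $\cX$ on a compact time interval, with $\|b\|_*+\sum_k\|\xi_k\|_*^2$ almost surely integrable. Let $\lambda=\lambda(t)$ be deterministic, positive, continuous and piecewise affine, and put $z:=J_\lambda y$. Then
\[
\d\cE_\lambda(y)=\Big[(Az,b)_*-\frac{\dot\lambda}2\|Az\|_*^2+\frac12\Gamma\Big]\d t+\sum_k(Az,\xi_k)_*\,\d W_k,
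\]
where, almost everywhere,
\[
\sup_{N\ge\theta}\sum_kQ_{\lambda,N}(z;\xi_k)\le\Gamma\le\cT(z)+\frac1\lambda\sum_k\|\xi_k-\sigma_k(z)\|_*^2 .
\]
\end{lem}

\begin{proof}
Let $\cE^n(v):=\int(\frac12|\nabla v|^2+\Psi_n(v))$ for $v\in V\cap\cX$, and let $\cE_\lambda^n$ be its Moreau envelope. The corresponding minimizer $z^n\in Z\cap\cX$ solves
\[
-\Delta z^n+\beta_n(z^n)-\lambda^{-1}\cN(y-z^n)=\text{const}.
\]
The map $\beta_n:V\to L^2(\OO)$ is of class $C^1$, and the linearized equation is coercive on $V_0$. By the implicit function theorem, $z^n$ is a $C^1$ function of $(\lambda,y)$. Thus $\cE_\lambda^n(y)$ is of class $C^2$, with
\[
D\cE^n_\lambda(y)=\frac{y-z^n}\lambda,\qquad\partial_\lambda\cE_\lambda^n(y)=-\frac{\|y-z^n\|_*^2}{2\lambda^2},\qquad D^2\cE_\lambda^n(y)[\xi,\xi]=Q_{\lambda,n}(z^n;\xi).
\]
For the last identity, note that the linearized equation for $\zeta=Dz^n[\xi]$ is the Euler--Lagrange equation of the problem defining $Q_{\lambda,n}$, whose minimum equals $\lambda^{-1}(\xi-\zeta,\xi)_*$. It\^o's formula for $C^{1,2}$ functions \cite[Thm.~2.4]{BNVW} gives the asserted identity for $\cE_\lambda^n$, with $(y-z^n)/\lambda$ in place of $Az$ and with
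\[
0\le\Gamma^n:=\sum_kQ_{\lambda,n}(z^n;\xi_k)\le\lambda^{-1}\sum_k\|\xi_k\|_*^2
\]
in place of $\Gamma$.

We now let $n\to\infty$. Since the constant $\bar u_0$ minimizes $\cE^n$, we have $\|y-z^n\|_*\le\|y-\bar u_0\|_*$. Monotonicity gives $\|z^n-z\|_V\le C\|\beta(z)-\beta_n(z)\|\to0$. Testing with $-\Delta z^n$ bounds $z^n$ in $H^2$, so $z^n\to z$ uniformly in $\OO$. Also $\cE^n_\lambda(y)\to\cE_\lambda(y)$, by $\cE^n\le\cE$ and Fatou's lemma.

By dominated convergence, all terms of the identity other than $\int\Gamma^n\,\d t$ converge along a subsequence, almost surely and for all times. So this term converges too. By Fatou's lemma its limit has a density $\Gamma$ lying between $\liminf_n\Gamma^n$ and $\limsup_n\Gamma^n$.

For $n\ge N$ we have $Q_{\lambda,n}(z^n;\xi_k)\ge Q_{\lambda,N}(z^n;\xi_k)\to Q_{\lambda,N}(z;\xi_k)$. This proves the lower bound.

For the upper bound, take a small $\eta>0$ and a smooth odd function $\Theta$ with $r\le\Theta(r)\le1$ on $[0,1]$, $\Theta(r)=r$ on $[0,1-2\eta]$, and $\Theta=1$ on $[1-\eta,1]$. We can arrange that $|\Theta'|+m|\Theta''|\le C$. Use $\zeta_k:=\sigma_k(\Theta(z))\in V_0$ as a competitor. By Assumption \textbf{C} it vanishes where $|z|\ge1-\eta$, so the uniform convergence of $z^n$ gives
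\[
\limsup_n\Gamma^n\le\sum_k\Big(\|\nabla\zeta_k\|^2+\int\Psi''(z)\zeta_k^2+\frac1\lambda\|\xi_k-\zeta_k\|_*^2\Big).
\]
We have $\zeta_k=\sigma_k(z)$ where $|z|<1-2\eta$. Moreover $|\zeta_k|\le Cc_kS(z)$ and $|\nabla\zeta_k|\le Cc_kB(z)$, uniformly in $\eta$. Dominated convergence as $\eta\downarrow0$ finishes the proof.
\end{proof}

\subsection{Existence and uniqueness of solutions}
For $\lambda\in(0,1]$ consider
\[
\d u_\lambda+Az_\lambda\,\d t=f(z_\lambda)\,\d t+\sum_k\sigma_k(z_\lambda)\,\d W_k,\qquad z_\lambda:=J_\lambda u_\lambda,\qquad u_\lambda(0)=u_0 .
\]
By \eqref{mono}, $J_\lambda:\cX\to V$ is Lipschitz. By \eqref{e2}, it maps bounded sets to bounded subsets of $W^{1,\infty}$. The coefficients are therefore locally Lipschitz on $\cX$, and they grow at most linearly. So there is a unique global solution. Put $a_\lambda:=a(z_\lambda)$. By Lemma~\ref{lem:ito} and \eqref{sub}, the drift of $\cE_\lambda(u_\lambda)$ is at most $-\|Az_\lambda\|_*^2+Ca_\lambda^{4/3}\le C-a_\lambda^2/4$. Hence
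\begin{equation}\label{first}
\E\int_0^Ta_\lambda^2\,\d t\le CT+4\cE(u_0).
\end{equation}

Let $e:=u_\lambda-u_{\lambda'}$ and $w:=z_\lambda-z_{\lambda'}$, so that $\|e-w\|_*\le(\lambda+\lambda')(a_\lambda+a_{\lambda'})$. From \eqref{mono}, \eqref{lip}, \eqref{sub} and \eqref{interp} we obtain
\[
\d\|e\|_*^2+\|\nabla w\|^2\,\d t\le C\big[\|e\|_*^2+(\lambda+\lambda')(a_\lambda+a_{\lambda'})^2\big]\d t+\d M,
\]
where $M$ is a local martingale with $\d[M]\le C\|e\|_*^2\|w\|^2\,\d t$. By \eqref{first}, Gronwall's lemma and the Burkholder--Davis--Gundy inequality, there is a process $u$ such that, as $\lambda\downarrow0$,
\[
u_\lambda\to u\ \text{ in }L^2(\Omega;C^0([0,T];\cX)),\qquad z_\lambda\to u\ \text{ in }L^2(\Omega\times(0,T);V).
\]
By \eqref{first} and maximal monotonicity, $u\in D(A)$ almost everywhere and $Az_\lambda\rightharpoonup Au$ in $L^2(\Omega\times(0,T);V_0^*)$. The terms $f(z_\lambda)$ and $\sigma_k(z_\lambda)$ converge strongly. So $u$ satisfies \eqref{abs}, and by Lemma~\ref{lem:ell} it is a solution.

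Conversely, any solution conserves mass and satisfies \eqref{abs}. For the difference $e=w$ of two solutions, the inequality above holds with $\lambda=\lambda'=0$. Gronwall's lemma gives uniqueness.

\subsection{Energy balance}

\begin{lem}\label{lem:en}
The process $\cE(u)$ is a continuous semimartingale, and
\[
\d\cE(u)=\Big[-\|Au\|_*^2+(Au,f(u))_*+\frac12\Gamma_0\Big]\d t+\sum_k(Au,\sigma_k(u))_*\,\d W_k
\]
with $0\le\Gamma_0\le\cT(u)$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:ito} to $u$ with a constant $\lambda\le1$. At times when $u\in D(A)$, the point $z=J_\lambda u$ satisfies $a(z)\le a:=a(u)$. By \eqref{mono} and \eqref{interp}, $\|u-z\|^2\le C\lambda^{3/2}a^2$. Thus
\[
0\le\Gamma\le\cT(z)+C\lambda^{1/2}a^2\le Ca^2 .
\]
As $\lambda\downarrow0$, $\sigma_k(z)\to\sigma_k(u)$ in $V_0^*$, and hence in $V$ by the first bound in \eqref{gain}. The second bound in \eqref{gain} holds for $z$ uniformly in $\lambda$, so $\cT(z)\to\cT(u)$. Since $\cE_\lambda\uparrow\cE$, $A_\lambda u\to Au$, and $a^2$ is integrable in time, we can pass to the limit as in the proof of Lemma~\ref{lem:ito}.
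\end{proof}

In particular, $u$ is weakly continuous in $V$ and continuous in $L^2(\OO)$. Then $\int\Psi(u)$ is continuous, hence so is $\|\nabla u\|$, and $u$ is continuous in $V$.

\subsection{Necessity of Assumption C}\label{ssec:nec}
Suppose that $\div_xg_k(\cdot,1)\not\equiv0$ for some $k$; the other phase is treated in the same way. Choose $0\le\phi\in C_c^\infty(\OO)$ with small support and $\int\phi\,\div_xg_k(\cdot,1)\ne0$. Let $u_0$ be a smooth datum satisfying \textbf{A} and equal to $1$ on the support of $\phi$. If a solution existed, \eqref{weak} would give
\[
0\le\int(1-u(t))\phi=\int_0^tb(s)\,\d s+M(t),\qquad M:=\sum_k\int_0^\cdot\Big(\int g_k(\cdot,u)\cdot\nabla\phi\Big)\d W_k,
\]
with $b\in L^2(0,1)$ almost surely. In particular $\int_0^tb=o(\sqrt t)$ as $t\downarrow0$. Since $\int(1-u(t))\phi\to0$, we have $u(t)\to1$ in measure on $\{\phi>0\}$, and $\nabla\phi$ vanishes outside this set. Therefore
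\[
\frac{[M](t)}t\longrightarrow\sum_k\Big(\int\phi\,\div_xg_k(\cdot,1)\Big)^2>0 .
\]
A time change and the law of the iterated logarithm give $\liminf_{t\downarrow0}M(t)/\sqrt t=-\infty$. This is a contradiction, and Theorem~\ref{thm1} is proved.

\section{Separation property}\label{sec:sep}

\subsection{Pathwise estimates}
In this subsection $u$ is a fixed element of $\cX$ with finite energy, and $\lambda\in(0,1]$. We write
\[
z:=J_\lambda u,\qquad w:=u-z=\lambda Az,\qquad X=X_\lambda(u):=\frac{\cE(u)-\cE_\lambda(u)}\lambda,
\]
and
\[
P(\phi)^2:=\|\nabla\phi\|^2+\lambda^{-1}\|\phi\|_*^2,\qquad\Psi(u|z):=\Psi(u)-\Psi(z)-\beta(z)(u-z)\ge0 .
\]
Expanding $\cE(u)$ around $z$ and using $(Az,w)_*=\lambda^{-1}\|w\|_*^2$, we get
\begin{equation}\label{X1}
\lambda X=\frac12P(w)^2+\int\Psi(u|z),\qquad\text{and in particular }\ \|Az\|_*^2\le2X .
\end{equation}
If $u\in D(A)$, convexity gives $\cE(u)-\cE(z)\le\lambda(Au,Az)_*$. Hence
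\begin{equation}\label{X2}
0\le X-\frac12\|Az\|_*^2\le(Au-Az,Az)_*,\qquad2X\le\|Au\|_*^2 .
\end{equation}

The next lemma is the key estimate. It shows that every term of the It\^o differential of $\cE-\cE_\lambda$ that does not come from the gradient flow gains a power of $\lambda$.

\begin{lem}\label{lem:key}
Let $\kappa:=1/18$. For $u\in D(A)$ and $a=a(u)$,
\begin{align}
\sum_k(Au-Az,\sigma_k(u))_*^2&\le C\eps\,\lambda^{1+\kappa}Xa^2,\label{k1}\\
|(Au-Az,f(u))_*|&\le C\lambda^\kappa a^2,\label{k2}\\
\cT(u)-\sup_{N\ge\theta}\sum_kQ_{\lambda,N}(z;\sigma_k(u))&\le C\lambda^\kappa a^2 .\label{k3}
\end{align}
\end{lem}

\begin{proof}
The functions $m,S,B,\sigma_k,j$ are evaluated at $u$. Since $a(z)\le a$, the bounds of Lemma~\ref{lem:ell} hold for $z$ with the same right-hand sides.

\textsc{Step 1: preliminary bounds.}
Because $4/3<3/2$, the domain of the power $2/3$ of the Neumann Laplacian is $H^{4/3}(\OO)$, with no boundary condition \cite{Fuj}. An eigenfunction expansion therefore gives
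\[
\Big|\int\nabla\phi\cdot\nabla\sigma_k\Big|\le C\|\phi\|^{1/3}\|\nabla\phi\|^{2/3}\|\sigma_k\|_{H^{4/3}},\qquad\phi\in V_0 .
\]
With \eqref{interp} and \eqref{gain} we obtain
\begin{equation}\label{P}
\|\phi\|\le\lambda^{1/4}P(\phi),\qquad\Big|\int\nabla\phi\cdot\nabla\sigma_k\Big|\le Cc_k\,a\,\lambda^{1/12}P(\phi).
\end{equation}

Put $\ell:=|\beta(u)-\beta(z)|$, so that $\|\ell\|_6\le Ca$. At almost every point of $\OO$, parametrize the segment from $u$ to $z$ by $r(s)=\beta^{-1}(\beta(u)\pm s)$, $0\le s\le\ell$. Then $|r'|=m(r)/\theta$ and $|(\ln m(r))'|\le2/\theta$, so $|r'(s)|\ge\theta^{-1}m(u)e^{-2s/\theta}$. It follows that
\[
|w|=\int_0^\ell|r'|\,\d s\ge c\,m\min\{\ell,1\},\qquad
\Psi(u|z)=\int_0^\ell(\ell-s)|r'|\,\d s\ge c\,m\min\{\ell^2,\ell\}.
\]
By \eqref{X1} and \eqref{P} we have $P(w)^2\le2\lambda X$ and $\|w\|^2\le2\lambda^{3/2}X$. Thus
\begin{equation}\label{ell}
\int_{\{\ell\le1\}}\ell^2m+\int_{\{\ell>1\}}\ell m\le C\lambda X,\qquad\int_{\{\ell\le1\}}\ell^2m^2\le C\lambda^{3/2}X .
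\end{equation}

\textsc{Step 2: proof of \eqref{k1}.}
We have
\[
(Au-Az,\sigma_k)_*=\int\nabla w\cdot\nabla\sigma_k+\int(\beta(u)-\beta(z))\sigma_k .
\]
By \eqref{P}, the square of the first term is at most $Cc_k^2\lambda^{7/6}Xa^2$. The second term is bounded by $Cc_k\int\ell S$. H\"older's inequality and \eqref{ell} give
\[
\int_{\{\ell\le1\}}\ell^2m^{4/3}\le C(\lambda X)^{2/3}(\lambda^{3/2}X)^{1/3}=C\lambda^{7/6}X .
\]
Hence, by \eqref{e3}, $\big(\int_{\{\ell\le1\}}\ell S\big)^2\le C\lambda^{7/6}Xa^{10/9}$. On the complementary set,
\[
\int_{\{\ell>1\}}\ell S\le\Big(\int_{\{\ell>1\}}\ell m\Big)^{5/9}\Big(\int\ell^4\Big)^{1/9}\Big(\int\frac{S^3}{m^{5/3}}\Big)^{1/3}\le C(\lambda X)^{5/9}a^{23/27}.
\]
Since $X^{1/9}\le a^{2/9}$, the square of the last expression is at most $C\lambda^{10/9}Xa^{52/27}$. As $52/27<2$, summing over $k$ gives \eqref{k1}.

\textsc{Step 3: proof of \eqref{k2}.}
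Let $\eta:=\lambda^{1/2}$ and $\chi:=m/(m+\eta)$. Since $j\cdot\bn=0$,
\[
(Au-Az,f(u))_*=-\int(1-\chi)\,j\cdot\nabla\big(\nu(u)-\nu(z)\big)+\int\big(\nu(u)-\nu(z)\big)\div(\chi j).
\]
We have $1-\chi\le(\eta/m)^{2/3}$. By \eqref{ptw} and \eqref{e3}, the first integral is at most $C\eta^{2/3}a^{14/9}$ in absolute value.

Next, $|\nabla\chi|\le2\chi|\nabla u|/m$, so $|\div(\chi j)|\le C\chi B$. The second integral is thus bounded by $Ca^{2/3}(\|\Delta w\|+\|\chi\ell\|)$. By interpolation,
\[
\|\Delta w\|\le C\|\nabla w\|^{1/4}\|w\|_{H^{7/3}}^{3/4}\le C\lambda^{1/8}a .
\]
From $\chi\le\min\{1,m/\eta\}$ and \eqref{ell},
\[
\|\chi\ell\|^2\le\frac1\eta\int_{\{\ell\le1\}}\ell^2m+\Big(\frac1\eta\int_{\{\ell>1\}}\ell m\Big)^{1/2}\|\ell\|_3^{3/2}\le C\lambda^{1/4}a^{5/2}.
\]
So the second integral is at most $C\lambda^{1/8}a^{23/12}$ in absolute value, and \eqref{k2} follows.

\textsc{Step 4: proof of \eqref{k3}.}
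Take $N:=\theta\lambda^{-1/6}$, and write the competitor in $Q_{\lambda,N}(z;\sigma_k)$ as $\zeta=\sigma_k-\phi$. By \eqref{P}, the two cross terms are bounded by
\[
Cc_ka\,(\lambda^{1/12}+N\lambda^{1/4})P(\phi)\le P(\phi)^2+Cc_k^2\lambda^{1/6}a^2 .
\]
The terms quadratic in $\phi$ add up to at least $P(\phi)^2$. Therefore
\[
Q_{\lambda,N}(z;\sigma_k)\ge\|\nabla\sigma_k\|^2+\int\Psi_N''(z)\sigma_k^2-Cc_k^2\lambda^{1/6}a^2 .
\]
Finally, by \eqref{gain} and the Lipschitz bound on $\Psi_N''$,
\begin{align*}
\int\big(\Psi''(u)-\Psi_N''(z)\big)\sigma_k^2&\le Cc_k^2\big(N^{-1/3}a^2+N^2\|w\|\,\|B\|\big)\\
&\le Cc_k^2\big(\lambda^{1/18}+\lambda^{5/12}\big)a^2 .
\end{align*}
Summing over $k$ gives \eqref{k3}.
\end{proof}

\subsection{Iteration over dyadic scales}
From now on $u$ is again the solution. We set $L_\lambda(t):=\ln\big(1+X_\lambda(u(t))\big)$.

\begin{lem}\label{lem:step}
There is $h_*\in(0,1]$ with the following property. For every $h\in(0,h_*]$ and $s\ge0$, the event
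\[
\mathcal G(h,s):=\Big\{L_{h/2}(t)\le L_h(s)+2h^{\kappa/4}\ \text{ for all }t\in[s+\tfrac h2,s+h]\Big\}
\]
has probability at least $1-\exp(-h^{-\kappa/4}/\eps)$.
\end{lem}

\begin{proof}
For $t\in[s,s+h]$ let $\lambda(t):=\max\{s+h-t,h/2\}$, $z:=J_\lambda u$ and $X:=X_\lambda(u)$. Subtract the identity of Lemma~\ref{lem:ito} from that of Lemma~\ref{lem:en}, and use $\lambda\,\d X=\d(\lambda X)-\dot\lambda X\,\d t$. This gives
\begin{align*}
\lambda\,\d X={}&\Big[-(Au-Az,Au)_*-\dot\lambda\Big(X-\frac12\|Az\|_*^2\Big)\Big]\d t\\
&+\Big[(Au-Az,f(u))_*+\frac{\Gamma_0-\Gamma}2\Big]\d t+\sum_k(Au-Az,\sigma_k(u))_*\,\d W_k .
\end{align*}
Since $\dot\lambda\in\{-1,0\}$, inequality \eqref{X2} bounds the first bracket by $-\|Au-Az\|_*^2$. By \eqref{k2} and \eqref{k3}, the second bracket is at most $C\lambda^\kappa a^2$.

Put $q:=\|Au-Az\|_*^2/(1+X)$. By \eqref{X1}, $a^2\le C(1+X)(1+q)$. The concavity of the logarithm and \eqref{k1} now yield
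\[
\d\ln(1+X)\le\frac{-q+C\lambda^\kappa(1+q)}\lambda\,\d t+\d M,\qquad\d[M]\le C\eps\,\frac{\lambda^\kappa(1+q)}\lambda\,\d t,
\]
for a continuous local martingale $M$ with $M(s)=0$. With $p:=h^{-\kappa/2}/\eps$ we deduce
\[
L_{\lambda(t)}(t)-L_h(s)\le\int_s^t\frac{-q+C_1h^{\kappa/2}(1+q)}\lambda\,\d t'+M(t)-\frac p2[M](t).
\]
Choose $h_*$ so that $2C_1h_*^{\kappa/4}\le1$. Then the coefficient of $q$ is nonpositive. Since $\lambda\ge h/2$, the integral is at most $2C_1h^{\kappa/2}\le h^{\kappa/4}$. We conclude with the exponential martingale inequality
\begin{equation}\label{expm}
\P\Big\{\sup_t\Big(M(t)-\frac p2[M](t)\Big)\ge K\Big\}\le e^{-pK},
\end{equation}
applied with $K=h^{\kappa/4}$.
\end{proof}

Let $I=[t_1,t_2]$ with $0\le t_1<t_2$, and let $h=2^{-n}\le h_*$. Denote by $\Omega_{n,I}$ the intersection of the events $\mathcal G(2^{-i},s)$ over all $i\ge n$ and all nonnegative $s\in2^{-i}\mathbb Z\cap[t_1-2h,t_2]$. By Lemma~\ref{lem:step},
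\begin{equation}\label{bad}
\P(\Omega\setminus\Omega_{n,I})\le C(1+|I|)\sum_{i\ge n}2^i\exp\big(-2^{i\kappa/4}/\eps\big).
\end{equation}

\begin{lem}\label{lem:chain}
Suppose that $t_1\ge2h$. Almost surely on $\Omega_{n,I}$, we have $u(t)\in D(A)$ for every $t\in I$, and
\[
\sup_{t\in I}a(u(t))^2\le C\Big(1+\frac1h\sup_{(t_1-2h)^+\le t\le t_2}\cE(u(t))\Big).
\]
If $t_1=0$ and $u_0\in D(A)$, the same holds with $C\|Au_0\|_*^2$ added on the right.
\end{lem}

\begin{proof}
Let $t\in I$ be a positive dyadic rational, and take any $l>n$ with $t\in2^{-l}\mathbb Z$. Put $s_l:=t$. For $i=l-1,\dots,n$, let $s_i$ be the largest point of $2^{-i}\mathbb Z$ strictly below $s_{i+1}$. Then $s_{i+1}-s_i\in\{2^{-i-1},2^{-i}\}$ and $t-s_n<2h$. Adding the inequalities that define $\mathcal G(2^{-i},s_i)$, we find
\[
L_{2^{-l}}(t)\le L_h(s_n)+2\sum_{i\ge0}2^{-i\kappa/4}\le\ln\Big(1+\frac{\cE(u(s_n))}h\Big)+C .
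\]
If $t_1=0$, the sequence may reach $s_i=0$ at some $i>n$. In that case we stop there and use $2X_{2^{-i}}(u_0)\le\|Au_0\|_*^2$.

By \eqref{X1}, $\|AJ_{2^{-l}}u(t)\|_*^2$ satisfies the asserted bound for all large $l$. Since $J_{2^{-l}}u(t)\to u(t)$, property \eqref{closed} transfers the bound to $u(t)$. The continuity of $u$ in $\cX$ and \eqref{closed} extend it to every $t\in I$.
\end{proof}

The right-hand side of \eqref{bad} tends to zero as $n\to\infty$. Moreover, $\cE(u)$ is continuous, and $\cR\le Ca(u)$ by \eqref{e2}. This proves the almost sure statements of Theorem~\ref{thm2}.

\subsection{Separation of the trajectories}
What remains is deterministic. It is a version of the two-dimensional argument of \cite{MZ,GGG}.

\begin{lem}\label{lem:2d}
If $d\le2$ and $v\in D(A)$, then $1-\|v\|_\infty\ge\exp(-C_2\,a(v)^2)$.
\end{lem}

\begin{proof}
Suppose that $1-\|v\|_\infty\le e^{-p}$ for some $p\ge2a$. By \eqref{e2}, $v$ is Lipschitz with constant $Ca$. So $1-|v|\le2e^{-p}$ on a set of measure at least $c\,e^{-2p}a^{-2}$, and on that set $|\beta(v)|\ge\theta p/4$. For $d\le2$ we have the Sobolev inequality $\|\cdot\|_p\le C\sqrt p\,\|\cdot\|_V$. Hence, by Lemma~\ref{lem:ell},
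\[
\frac{\theta p}4\,e^{-2}(c\,a^{-2})^{1/p}\le\|\beta(v)\|_p\le\|\nu(v)\|_p\le C\sqrt p\,a .
\]
The factor $(c\,a^{-2})^{1/p}$ is bounded below because $p\ge2a$. Thus $p\le Ca^2$. The assumption therefore fails for $p=C_2a^2$ if $C_2$ is large enough.
\end{proof}

By Lemma~\ref{lem:chain} and \eqref{bad}, $a(u(t))$ is almost surely bounded on every interval $[\tau,T]$ with $\tau>0$. If $u_0\in Z\cap H^3(\OO)$ and $\|u_0\|_\infty<1$, then $u_0\in D(A)$ and $\tau=0$ is allowed. Lemma~\ref{lem:2d} now proves Theorem~\ref{thm3}.

\section{Probability of separation}\label{sec:prob}

To make Lemma~\ref{lem:chain} quantitative, we need an energy bound that forgets the initial datum.

\begin{lem}\label{lem:etail}
For all $s\ge0$ and $K>0$,
\[
\P\Big\{\sup_{t\in[s,s+2]}(t-s)\,\cE(u(t))>C+K\Big\}\le e^{-cK/\eps}.
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:en}, \eqref{sub} and \eqref{lip}, the drift of $\cE(u)$ is at most $C-a^2/4$, and its quadratic variation has density at most $C\eps a^2$. Put $r:=t-s\in(0,2]$. By \eqref{sub} and Young's inequality, $\cE(u)\le Ca^{2/3}\le ra^2/8+Cr^{-1/2}$. Therefore
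\[
\d\big(r\cE(u)\big)\le\Big(Cr^{-1/2}-\frac{ra^2}8\Big)\d t+\d M,\qquad\d[M]\le C\eps\,ra^2\,\d t .
\]
Since $r^{-1/2}$ is integrable, the claim follows from \eqref{expm} with $p=c/\eps$.
\end{proof}

We now prove \eqref{tailR}. Let $\tau:=t_0\wedge1$, $I:=[t_0,t_0+1]$ and $R\ge R_*\tau^{-2}$. Choose $h=2^{-n}$ with $h^{-2}\le R<4h^{-2}$. If $R_*$ is large, then $h\le\min\{h_*,\tau/4\}$.

Apply Lemma~\ref{lem:etail} with $s=t_0-\tau$ and $K=1/h$. Outside its exceptional event, $\cE(u)\le Ch^{-2}$ on $[t_0-2h,t_0+1]$. If $\Omega_{n,I}$ also occurs, Lemma~\ref{lem:chain} gives
\begin{equation}\label{good}
\sup_{t\in I}\big(a(u(t))+\cR(t)\big)\le Ch^{-3/2}\le R .
\end{equation}
By \eqref{bad}, the probability that \eqref{good} fails is at most
\[
e^{-c/(h\eps)}+C\sum_{i\ge n}2^i\exp\Big(-\frac{2^{i\kappa/4}}\eps\Big)\le\exp\Big(-\frac{h^{-\kappa/4}}{2\eps}\Big)\le\exp\Big(-\frac{R^{\kappa/10}}\eps\Big).
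\]
These inequalities hold for all $\eps\in(0,1]$ once $R_*$ is large enough. Since $\kappa/10=\rho$, the proof of Theorem~\ref{thm2} is complete.

For Theorem~\ref{thm4}, take $R:=(|\ln\delta|/(2C_2))^{1/2}$. If $L_*$ is large, then $R\ge R_*\tau^{-2}$ and $R\ge|\ln\delta|^{1/3}$. When \eqref{good} holds, Lemma~\ref{lem:2d} gives $\Lambda(t_0)\ge\sqrt\delta>\delta$. Hence
\[
\P\{\Lambda(t_0)\le\delta\}\le\exp(-R^\rho/\eps)\le\exp\big(-|\ln\delta|^{\rho/3}/\eps\big).
\]

\section{Convergence of the separation layer}\label{sec:conv}

We prove Theorem~\ref{thm5}. Its first inequality follows from the triangle inequality. Fix $R:=R_*(t_0\wedge1)^{-2}$ and $I:=[t_0,t_0+1]$. By \eqref{tailR}, $\sup_I\|u\|_{W^{2,6}}\le R$ with probability at least $1-e^{-R^\rho/\eps}$. The same estimate applies to $\hat u$. As $\hat u$ is deterministic, $\sup_I\|\hat u\|_{W^{2,6}}\le R$.

Let $w:=u-\hat u$. The embedding $W^{2,6}\subset L^\infty$ is compact, so Ehrling's lemma gives
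\[
\|w\|_\infty\le\frac\eta{4R}\|w\|_{W^{2,6}}+C_{\eta,R}\|w\|_* .
\]
It therefore suffices to bound the probability that $\sup_I\|w\|_*\ge\eta':=\eta/(2C_{\eta,R})$.

Since $|w|\le2$, formula \eqref{strat} gives $|(\div j_S(u),w)_*|\le C\eps$. Together with \eqref{mono}, \eqref{lip} and \eqref{interp}, this yields
\[
\d\|w\|_*^2\le\big(C_3\|w\|_*^2+C\eps\big)\d t+\d M,\qquad\d[M]\le C\eps\,\d t .
\]
Thus $e^{-C_3t}\|w(t)\|_*^2\le C\eps t+\tilde M(t)$, where $\tilde M$ is a martingale with $[\tilde M](t)\le C\eps t$. For small $\eps$, the event $\sup_I\|w\|_*\ge\eta'$ forces
\[
\sup_{t\le t_0+1}\tilde M(t)\ge\tfrac12(\eta')^2e^{-C_3(t_0+1)} .
\]
By \eqref{expm}, this has probability at most $e^{-c'/\eps}$ for some $c'>0$ depending on $t_0$ and $\eta$. Adding the two exceptional probabilities and decreasing $\eps_0$ proves the theorem.

\section{Examples and applications}\label{sec:ex}

Let $\xi_k$ be vector fields tangent to $\partial\OO$ with $\sum_k\|\xi_k\|_{C^4}^2<\infty$. Assumptions \textbf{B--C} hold in each of the following cases.
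\begin{enumerate}
\item \emph{Transport noise}: $g_k(x,r)=r\,\xi_k(x)$ with $\div\xi_k=0$. In Stratonovich form the noise is $\sum_k\xi_k\cdot\nabla u\circ\d W_k$, which models stirring by a random incompressible flow.
\item \emph{Degenerate random flux}: $g_k(x,r)=(1-r^2)\,\xi_k(x)$, with no condition on $\div\xi_k$. A simple zero at $\pm1$ is enough.
\item \emph{Homogeneous flux on the torus}: $g_k=g_k(r)$ with $\sum_k\|g_k\|_{C^4}^2<\infty$. This is the model of \cite{DGS}, and Assumption \textbf{C} is automatic. We need more smoothness than the $W^{2,\infty}$ regularity used there for well-posedness.
\end{enumerate}
By contrast, the additive noise $g_k=\xi_k(x)$ violates \textbf{C} unless it is trivial. By Theorem~\ref{thm1}, it cannot be solved for all finite-energy data without modifying the equation, however smooth it is.

We close with two consequences for $d\le2$. First, $\Delta u=F'(u)-\mu$ together with Theorems~\ref{thm2} and~\ref{thm3} shows that $u$ is almost surely bounded in $H^3(\OO)$ on every interval $[\tau,T]$ with $\tau>0$. Second, the Borel--Cantelli lemma and Theorem~\ref{thm4} limit how closely a trajectory can approach the pure phases over long times: almost surely,
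\[
\Lambda(n)\ge\exp\big(-(2\ln n)^{3/\rho}\big)\qquad\text{for all sufficiently large integers }n .
\]

\end{document}
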